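# Crossing Probabilities and Approximate Conformal Blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleban and Zagier proved that Cardy's crossing probability is the only solution of $\Pi(r)+\Pi(1/r)=1$ of the form $\sum a_ne^{-\pi\alpha_nr}$ with $\alpha_n=2n+\alpha$ and $\alpha>0$. We show that the exponents need not be assumed to form an arithmetic progression. It is enough that $\alpha_n=dn+\alpha+O(1/\log^2n)$ for some $d>\sqrt2$. It is also enough that all gaps $\alpha_{n+1}-\alpha_n$ be at least $\delta>1$ and that finitely many initial gaps, their number depending only on $\delta$, be close to $2$. The thresholds $\sqrt2$ and $1$ are both sharp. We also determine all possible asymptotic spacings $d$.

## 1. Introduction

The probability of crossing a rectangle in critical percolation was predicted by Cardy [Ca] and established for the triangular lattice by Smirnov [Sm]. Its derivative with respect to the aspect ratio is a modular form. Kleban and Zagier [KZ, Theorem 1] showed that it is characterized by two properties: duality, and being a single "even conformal block". Duality gives the transformation law under $S:\tau\mapsto-1/\tau$ and comes from the geometry. The block hypothesis says that the exponents lie exactly in a progression of difference $2$. It amounts to postulating the transformation law under $\tau\mapsto\tau+1$, for which, as they stress, no physical reason is known.

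Later characterizations keep a hypothesis of this kind. This is the case for the crossing densities of Diamantis and Kleban [DK], and for Strouse's recent theorem on the $60^\circ$ parallelogram [St]. Hecke's classification of the possible periods [He] also assumes an exact progression. General exponents have been studied for Riemann's functional equation, where Poisson summation is available [BC], [KM]. They also occur in Fourier interpolation [RV], [RS], [KNS], whose critical density corresponds to spacing $1$ in our normalization. The questions there are linear, with the exponents prescribed, whereas ours are among the unknowns.

In this paper we deduce the translation law from approximate information about the exponents. The information may concern only the large exponents, or essentially only finitely many small ones. Each of the two resulting characterizations contains Theorem 1 of [KZ], and neither assumes any growth condition on the coefficients.

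Section 2 defines the series under study and gives examples. Section 3 collects the classical tools, and Section 4 derives growth estimates from duality. In Section 5 we show that the possible asymptotic spacings are exactly those of Hecke's list (Theorem 1), and that any spacing above $\sqrt2$ forces Cardy's function (Theorem 2). Section 6 gives the characterization by finitely many gaps (Theorem 3). Section 7 discusses what remains open.

## 2. Crossing Probabilities and Crossing Series

In terms of the aspect ratio $r$ and the Dedekind function $\eta$, Cardy's function is

$$\Pi_h(r)=\frac{2^{7/3}\pi^2}{\sqrt3\,\Gamma(1/3)^3}\int_r^\infty\eta(it)^4\,dt .$$

By a *crossing series* we mean a series

$$\Pi(r)=\sum_{n\ge0}a_ne^{-\pi\alpha_nr},\qquad \alpha_0>0,\qquad \inf_n(\alpha_{n+1}-\alpha_n)>0,$$

which converges for all $r>0$ and satisfies

$$\Pi(r)+\Pi(1/r)=1. \tag{1}$$

Thus $\Pi_h$ is a crossing series with $\alpha_n=2n+\frac13$. Coefficients may vanish, as most of those of $\Pi_h$ do. We take them to be real. The complex case follows by applying our results to $\operatorname{Re}\Pi$ and $\operatorname{Re}\Pi+\operatorname{Im}\Pi$.

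For $\tau=x+iy$ in the upper half-plane $\mathbb H$, put

$$f(\tau)=\sum b_ne^{\pi i\alpha_n\tau},\qquad b_n=\alpha_na_n .$$

Then $f\ne0$. By (1) and the reality of the coefficients,

$$\tau^{-2}f(-1/\tau)=-f(\tau),\qquad f(-\bar\tau)=\overline{f(\tau)}. \tag{2}$$

If $f$ is a multiple of $\eta^4$, then $\Pi=\Pi_h$, since $\Pi(\infty)=0$ and $\Pi(1)=\frac12$.

**Example A.** Let $0<d\le1$, or $d=\sec(\pi/m)$ with $m\ge3$ an integer. Hecke's reflection construction gives a crossing series whose exponents form a progression of difference $d$.

Put $h=2/d$. Let $\varphi=\pi/4$ in the first case and $\varphi=\pi/2-\pi/m$ in the second. Let $P$ map $\{\tau\in\mathbb H:0<x<h/2,\ |\tau|>1\}$ conformally onto the triangle with vertices $0,\ \frac12,\ \frac12+\frac i2\tan\varphi$. Normalize it so that these are the images of $\infty$, of $i$, and of the other end of the circular side. The angles agree at the vertices lying in $\mathbb H$, so $P$ extends to $\mathbb H$ by reflection, with

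$$P(\tau+h)=e^{2i\varphi}P(\tau),\qquad P(-1/\tau)=1-P(\tau).$$

Hence $P(ir)$ is a crossing series with $\alpha_n=d(n+\varphi/\pi)$.

**Example B.** The function $f_4(\tau)=\eta(\tau/\sqrt2)^2\eta(\sqrt2\,\tau)^2$ satisfies (2) and is positive on the imaginary axis. A suitable multiple of $\int_r^\infty f_4(it)\,dt$ is therefore a crossing series, with $\alpha_n=\sqrt2\,(n+\frac14)$.

We need the well-known lacunarity of these forms (cf. [Se]) in the following shape.

**Lemma 1.** *For either $\eta^4$ or $f_4$, and any $\epsilon>0$, there is an integer $Q$ such that the indices $n$ of the nonzero coefficients lie in at most $\epsilon Q$ residue classes modulo $Q$.*

*Proof.* Multiply Euler's series for $\eta$ by Jacobi's series for $\eta^3$. This shows that the $n$th coefficient of $\eta^4$ vanishes unless $4(6n+1)=a^2+3b^2$ with $a,b\in\mathbb Z$. If a prime $p\equiv5\pmod 6$ divides such a number, then so does $p^2$. This excludes $p-1$ classes of $n$ modulo $p^2$. The product of $1-(p-1)/p^2$ over these primes diverges to $0$, so the Chinese remainder theorem gives the claim.

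For $f_4$, the factorization $\eta(z)^2\eta(2z)^2=\bigl(\eta(z)^2/\eta(2z)\bigr)\,\eta(2z)^3$ gives the condition $4n+1=4a^2+b^2$. Argue in the same way with the primes $p\equiv3\pmod4$. ∎

## 3. Review of Modular Forms and Exponential Series

For $\gamma\in SL_2(\mathbb R)$ and even $k$, write $(g|_k\gamma)(\tau)=g(\gamma\tau)\gamma'(\tau)^{k/2}$. We omit the index when $k=2$. Integrals over plane regions are taken with respect to $dx\,dy$, so that

$$\int_B\bigl|(g|\gamma)\bigr|^2=\int_{\gamma B}|g|^2 .$$

For $0<y\le1$ we put $L(y)=1+\log(1/y)$.

**The valence formula.** Let $g\ne0$ be holomorphic on $\mathbb H$. Suppose that $g|_kS=\pm g$ and $g(\tau+1)=e^{2\pi i\nu}g(\tau)$ with $\nu$ real, and that $|g|\le e^{o(y)}$ as $y\to\infty$, uniformly for $|x|\le1$. Then its order $\nu_\infty$ in $e^{2\pi i\tau}$ is nonnegative and congruent to $\nu$ modulo $1$. The valence formula [KZ, §4] gives

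$$\tfrac k{12}-\nu_\infty\in\tfrac12\mathbb Z_{\ge0}+\tfrac13\mathbb Z_{\ge0}. \tag{3}$$

For $k=2$ this forces $\nu_\infty=\frac16$. The maximum principle applied to $g/\eta^4$ then shows that $g$ is a multiple of $\eta^4$.

**Ingham's inequality.** For a series $g=\sum c_ne^{\pi i\alpha_n\tau}$ convergent in $\mathbb H$, put

$$M_g(y)=\sum|c_n|^2e^{-2\pi\alpha_ny}.$$

Suppose that the $\alpha_n$ are positive and strictly increasing, with $\liminf(\alpha_{n+1}-\alpha_n)\ge d$. Fix $\ell>2/d$. Then for every interval $I$ of length at least $\ell$,

$$\int_I|g(x+iy)|^2\,dx\asymp|I|\,M_g(y), \tag{4}$$

with constants depending only on $\ell$ and the exponents [In], [Ha]. If all gaps are at least $d$, the constants depend only on $d$ and $\ell$. We also have, by Cauchy–Schwarz,

$$|g(x+iy)|^2\ll y^{-1}M_g(y/2)\qquad(y\le1). \tag{5}$$

**Words.** Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$, and let $|\zeta|=1$. Let $\chi$ be the character of the free group on the letters $S,T$ with $\chi(S)=-1$ and $\chi(T)=\zeta$. This group acts on the right by

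$$g[w]=\chi(w)^{-1}\,g|w .$$

Suppose $g[S]=g$, and put $F_w=g[w]-g$ and $F=F_T$. Then

$$F_{vw}=F_v[w]+F_w,\qquad F_{w^{-1}}=-F_w[w^{-1}],\qquad F_S=0. \tag{6}$$

Hence each $F_w$ is a finite sum of unimodular multiples of functions $F|\gamma$.

If $h=1$ and $\zeta^3=-1$, the action factors through $PSL_2(\mathbb Z)$. There $T^{-1}S=STST$, so $g[T^{-1}S]=g[TST]$. This is the three-term relation familiar from the theory of periods:

$$F+F[ST]+F[T^{-1}S]=0. \tag{7}$$

## 4. Growth of a Crossing Series

In this section and the next we consider crossing series with

$$\alpha_n=dn+\alpha+\varepsilon_n,\qquad \varepsilon_n=O(1/\log^2n)\quad(n\to\infty), \tag{8}$$

where $\alpha\in\mathbb R$. We call these *asymptotic blocks of spacing $d$*. Any finite number of their exponents is unrestricted.

Assume $d>1$. Take $h=2/d$, $\zeta=e^{\pi i\alpha h}$ and $g=f$ in the notation above. Implied constants may depend on $\Pi$. Write

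$$M=M_f,\qquad \Phi(t)=\int_t^\infty M(y)\,y^{1/2}\,dy .$$

**Lemma 2.** *There are $c,C>0$ such that, for $0<t\le1$,*

(a) *$\Phi(t)\asymp t^{3/2}M(t)$ and $M(t/2)\ll M(t)$;*

(b) *$t^{-3/2}\ll M(t)\ll t^{-C}$ and $\Phi(\sqrt t)\ll t^c\,\Phi(t)$;*

(c) *$t^2M_{f'}(t)\gg M(t)$.*

*Proof.* We may assume that $t$ is small. By (2), a region and its image under $S$ give the same integral of $|f|^2$.

First take the region $\{t\le y\le2t,\ |\tau|\le1\}$. At each height $y\in[400t,\,1/(4t)]$, its image contains the two intervals

$$\sqrt{y/(2t)}\le|x|\le\sqrt{3y/(4t)}, \tag{9}$$

each of length greater than $2$. So (4) gives

$$\int_{400t}^{1/(4t)}M(y)\,y^{1/2}\,dy\ll t^{3/2}M(t).$$

The range $[t,400t]$ obeys the same bound because $M$ decreases. The range $y>1/(4t)$ contributes at most a constant times the range $[1,2]$. Thus $\Phi(t)\ll t^{3/2}M(t)$.

Next fix $h/2<x_0<\theta<1$ and take the region $\{|x|\le x_0,\ \theta t\le y\le t\}$, which lies in $|\tau|\le\theta$. By (4), its integral is $\gg tM(t)$. Its image lies in $\{y\ge t/\theta,\ x^2\le y/(\theta t)\}$. Hence

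$$\Phi(t)\ll t^{3/2}M(t)\ll\Phi(t/\theta)\le\Phi(t),$$

which proves (a). It follows that $-t\Phi'(t)/\Phi(t)\asymp1$, and integration gives (b).

By (a), $M(Kt)\ll K^{-3/2}M(t)$ for $1\le K\le1/t$. Fix $K$ so large that $M(Kt)\le M(t)/2$ for small $t$. Then

$$\tfrac12M(t)\le2\pi Kt\sum\alpha_nb_n^2e^{-2\pi\alpha_nt}\le2Kt\sqrt{M(t)M_{f'}(t)},$$

which is (c). ∎

For small $t$, the set $B_t=\{y\ge t|\tau+i|^2\}$ is a hyperbolic disc about $i$. Put

$$\|g\|_t^2=\int_{B_t}|g|^2,\qquad N(t)=\sqrt{tM(t)} .$$

For a matrix $\gamma$, let $\|\gamma\|$ denote its operator norm.

**Lemma 3.** (a) *For $k\ge1$ and $y\le1$, the series $g=f[T^k]-f$ satisfies*

$$M_g(y)\ll\min\bigl(1,k^2L(y)^{-4}\bigr)\,M(y).$$

(b) *For small $t$ we have $\|f\|_t\gg N(t)$. There is a constant $C$ such that, for all $\gamma\in SL_2(\mathbb R)$,*

$$\|F|\gamma\|_t\ll\|\gamma\|^CL(t)^{-2}N(t).$$

*Proof.* (a) The coefficients of $g$ are $b_n(e^{\pi ihk\varepsilon_n}-1)$. By Lemma 2(b),

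$$\sum_{\alpha_n\le X}b_n^2\ll M(1/X)\ll X^C .$$

Take $X=y^{-1/C}$. The terms with $\alpha_n\le X$ contribute $\ll1/y\ll y^{1/2}M(y)$. For the remaining terms, $\varepsilon_n\ll L(y)^{-2}$.

(b) The first bound holds because $B_t\supset[-1,1]\times[5t,10t]$. Since also $B_t\subset\{y\ge t,\ x^2\le y/t\}$,

$$\|F\|_t^2\ll t^{-1/2}\int_t^\infty M_F(y)\,y^{1/2}\,dy\ll t^{-1/2}\bigl(L(t)^{-4}\Phi(t)+\Phi(\sqrt t)\bigr)\ll L(t)^{-4}N(t)^2 .$$

We have $|\tau+i|^2/y=4\cosh^2\bigl(\frac12\operatorname{dist}(\tau,i)\bigr)$ and $\operatorname{dist}(i,\gamma i)=2\log\|\gamma\|$. Therefore $\gamma B_t\subset B_{t/\|\gamma\|^2}$. The doubling property in Lemma 2(a) finishes the proof. ∎

## 5. Modular Properties of Asymptotic Blocks

We first show that Hecke's restriction on the period survives without periodicity. The proof uses the iteration from Shimizu's lemma on discrete groups [Sh]. That iteration converges so fast that the errors accumulated along the words remain negligible.

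**Theorem 1.** *A crossing series satisfying (8) exists if and only if $0<d\le1$ or $d=\sec(\pi/m)$ for an integer $m\ge3$. In the latter case, $(-\zeta)^m=1$.*

*Proof.* Example A gives existence. Conversely, suppose that such a series exists with $d>1$. We claim that no word in $S$ and $T$ has a lower left entry $c$ with $0<|hc|<1$.

Suppose $w_0$ is such a word, and put $\rho=|hc|$. Define $w_{n+1}=w_nTw_n^{-1}$. If the first column of $w_n$ has entries $s_n,c_n$, then

$$w_{n+1}=\begin{pmatrix}1-hs_nc_n&hs_n^2\\-hc_n^2&1+hs_nc_n\end{pmatrix}.$$

So $|hc_n|=\rho^{2^n}$, the $s_n$ are bounded, and $w_n=T+O(\rho^{2^{n-2}})$. For $n\ge1$ put $\gamma_n=w_nT^{-1}$ and $\delta_n=\|\gamma_n-1\|$. Then

$$\chi(\gamma_n)=1,\qquad0<\delta_n\ll\rho^{2^{n-2}}.$$

We estimate $f|\gamma_n-f$ in two ways.

*Upper bound.* By (6),

$$F_{w_{n+1}}=F_{w_n}[Tw_n^{-1}]-F_{w_n}[w_n^{-1}]+F[w_n^{-1}].$$

Hence $F_{w_n}$ is a sum of $O(2^n)$ unimodular multiples of functions $F|\gamma$. Each $\gamma$ has the form $\gamma'u_iu_{i+1}\cdots u_{n-1}$, with $\gamma'$ in a fixed finite set and $u_j\in\{w_j^{-1},Tw_j^{-1}\}$.

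The $u_j$ approach the set $\{T^{-1},1\}$. Given $\epsilon>0$, conjugation by a diagonal matrix gives an operator norm in which $T^{-1}$ has norm less than $1+\epsilon$. So $\|\gamma\|\ll_\epsilon(1+\epsilon)^n$. Since $f|\gamma_n-f=(F_{w_n}-F)[T^{-1}]$, Lemma 3(b) gives

$$\|f|\gamma_n-f\|_t\ll3^nL(t)^{-2}N(t). \tag{10}$$

*Lower bound.* Pass to a subsequence along which $(\gamma_n-1)/\delta_n$ converges. The limit is a nonzero matrix of trace $0$. Uniformly on bounded sets we then have

$$\gamma_n\tau=\tau+\delta_n\bigl(v(\tau)+o(1)\bigr),\qquad\gamma_n'(\tau)=1+O(\delta_n),$$

with $v$ a nonzero polynomial. Fix a closed real interval $I$ of length $2$ containing no zero of $v$. Let $K$ be a large constant, and put $t=K\delta_n$ and $R=I\times[t,2t]$. On $R$, for large $n$, Taylor's formula gives

$$f|\gamma_n-f=(\gamma_n\tau-\tau)f'(\tau)+O\Bigl(\sup_{|z-\tau|\le t/4}\bigl(\delta_n|f(z)|+\delta_n^2|f''(z)|\bigr)\Bigr).$$

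By (4) and Lemma 2, the first term has $L^2(R)$ norm $\gg K^{-1}N(t)$. By Cauchy's estimates, the square of the error is

$$\ll(\delta_n+K^{-2})^2\,t^{-2}\int_{|z-\tau|\le t/2}|f|^2 .$$

So the error has $L^2(R)$ norm $\ll(\delta_n+K^{-2})N(t)$. These constants do not depend on $K$. For $K$ fixed and large enough, it follows that $f|\gamma_n-f$ has $L^2(R)$ norm $\gg N(t)$.

On the other hand, $R\subset B_{t/C}$ for a constant $C$, and $L(t)\gg2^n$. So (10) bounds the same norm by $O\bigl((3/4)^nN(t)\bigr)$. This contradiction proves the claim.

Now write $h=2\cos\vartheta$ with $0<\vartheta<\pi/2$. The lower left entry of $(TS)^j$ is $\sin j\vartheta/\sin\vartheta$. If $\vartheta/\pi$ were irrational, this would take arbitrarily small nonzero values. So $\vartheta=\pi l/m$ in lowest terms. If $l\ge2$, some $j$ gives

$$0<|hc|=\frac{2\sin(\pi/m)}{\tan\vartheta}\le\frac{2\sin(\pi/m)}{\tan(2\pi/m)}<1,$$

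contrary to the claim. Hence $d=\sec(\pi/m)$ with $m\ge3$.

Finally, $w=(TS)^m$ acts trivially on $\mathbb H$, so $F_w=(\chi(w)^{-1}-1)f$. Lemma 3(b) gives $\|F_w\|_t=o(\|f\|_t)$ as $t\to0$. Therefore $\chi(w)=1$. ∎

We come to the main result.

**Theorem 2.** *Let $\Pi(r)=\sum a_ne^{-\pi\alpha_nr}$, with $0<\alpha_0<\alpha_1<\cdots$, converge for $r>0$. Suppose that*

(i) *$\alpha_n=dn+\alpha+O(1/\log^2n)$ for some $d>\sqrt2$ and $\alpha\in\mathbb R$;*

(ii) *$\Pi(1/r)=1-\Pi(r)$.*

*Then $d=2$ and $\Pi$ is Cardy's function.*

*Proof.* By Theorem 1 we have $d=2$, $h=1$ and $\zeta^3=-1$. By (3) it suffices to show that $F=f[T]-f$ vanishes. The idea is that the sizes of both $f$ and $F$ are nearly conserved from one scale to the next. Since $F$ becomes small relative to $f$, it must be zero.

**Step 1: a conservation law.** Let

$$D=\{\tau\in\mathbb H:0<x<1\},\qquad D_0=\{\tau\in D:x>|\tau|^2\},\qquad y^*=y/|\tau|^2 .$$

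On $D_0$ we have $y<y^*$. The maps $\tau\mapsto1/(k+\bar\tau)$, $k\ge1$, send $D$ onto disjoint sets that fill $D_0$ up to measure zero. Put

$$\omega(\tau)=\arg(1+\tau),\qquad\omega_k(\tau)=\omega\Bigl(\frac1{k+\bar\tau}\Bigr)=\arg(k+\tau)-\arg(k+1+\tau).$$

Then $\sum_k\omega_k=\omega$. This is the invariance of Gauss's measure for continued fractions, extended harmonically. For $\tau\in D$ with $y\le1$ we have $\omega\asymp y$ and $\omega_k\asymp y/k^2$.

Call a function $p\ge0$ on $\mathbb H$ *symmetric* if $p(1/\bar\tau)=|\tau|^4p(\tau)$, and put

$$\Delta_p(\tau)=\sum_{k\ge1}\omega_k(\tau)\bigl(p(\tau+k)-p(\tau)\bigr).$$

For symmetric $p$ and any interval $Y\subset(0,\infty)$, a change of variables gives

$$\int_{D_0,\ y^*\in Y}\omega p=\int_{D,\ y\in Y}(\omega p+\Delta_p). \tag{11}$$

We shall use the boxes

$$D_t=(0,1)\times(t/2,t],\qquad R_t=(0,\tfrac23)\times(t/2,t].$$

For small $t$ we have $y^*>t$ throughout $R_t$.

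**Step 2: the bound $M(t)\ll t^{-2}$.** By (2), $p=|f|^2$ is symmetric. Define

$$J(t)=\int_{D_0,\ y\le t<y^*}\omega p .$$

This is finite, by (11) with $Y=(t,\infty)$. Fix a small $t_0$. Then (11) with $Y=(t,t_0]$ gives

$$J(t)=J(t_0)+\int_{D\setminus D_0,\ t<y\le t_0}\omega p+\int_{D,\ t<y\le t_0}\Delta_p .$$

The section of $D\setminus D_0$ at height $y$ has length $O(y^2)$. By (5) and Lemma 2(a), the integral of $\omega p$ over this section is $O(y^2M(y))$. By Cauchy–Schwarz, (4) and Lemma 3(a),

$$\int_0^1|\Delta_p(x+iy)|\,dx\ll yM(y)\sum_{k\ge1}k^{-2}\min\bigl(1,kL(y)^{-2}\bigr)\ll yM(y)L(y)^{-3/2}.$$

Since $p$ is even in $x$, inequality (4) on $(-\frac23,\frac23)$ gives $\int_{R_t}\omega p\gg t^2M(t)$. The part of $R_t$ outside $D_0$ contributes only $O(t^3M(t))$. Hence $J(t)\gg t^2M(t)$, and

$$t^2M(t)\ll1+\int_t^{t_0}y^2M(y)\,\frac{dy}{yL(y)^{3/2}} .$$

The measure $dy/(yL(y)^{3/2})$ has finite mass on $(0,1)$. Gronwall's lemma and Lemma 3(a) now give

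$$M(t)\ll t^{-2},\qquad M_F(t)\ll t^{-2}L(t)^{-4}. \tag{12}$$

**Step 3: a nearly periodic density built from $F$.** Suppose $F\ne0$. Put

$$u=F,\qquad v=-F[T^{-1}S],\qquad H=F-F[T^{-1}],$$

and from now on let

$$p=|u|^2+|v|^2+|u-v|^2 .$$

Write $g^*(\tau)=\overline{g(-\bar\tau)}$. From $f^*=f$ we get

$$F^*=-F[T^{-1}]=H-F. \tag{13}$$

So the involution $g\mapsto g^*[S]$ exchanges $u$ and $v$, and $p$ is symmetric.

Relation (7) says that $v-u=F[ST]$. It follows that

$$u[T]=u+H[T],\qquad v[T]=u-v+H[ST].$$

The Hermitian form defining $p$ is invariant under $(u,v)\mapsto(u,u-v)$. With $E=|H|+|H[S]|$, we obtain

$$\Bigl|\sqrt{p(\tau+1)}-\sqrt{p(\tau)}\Bigr|\le\sqrt2\,E(\tau+1).$$

Consequently

$$p(\tau+k)\ge p(\tau)-2\sqrt{2p(\tau)}\sum_{j=1}^kE(\tau+j).$$

Let $K\ge1$. Use this inequality for $k\le K$, and $p(\tau+k)\ge0$ for $k>K$. For $\tau\in D$ with $y\le1$, this gives

$$-\Delta_p(\tau)\le Cy\Bigl(\frac{p(\tau)}K+\sqrt{p(\tau)}\sum_{j\le K}\frac{E(\tau+j)}j\Bigr). \tag{14}$$

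We measure all terms against

$$Z(t)=\sup_{s\le t}s^2M_F(s),$$

which is positive, and is $O(L(t)^{-4})$ by (12).

We have $p\ll|F|^2+|F[ST]|^2$, and $ST$ maps $D_t$ into $[-1,1]\times[t/10,t]$. In the other direction, $p\ge|v|^2$. By (9), the set $SD_t$ contains an interval of length $\gg t^{-1/2}$ at every height in $[1,2]$. Since $F\ne0$, inequality (4) therefore gives, for small $t$,

$$t^{1/2}\ll t\int_{D_t}p\ll Z(t). \tag{15}$$

Summing the upper bound over dyadic $t$ shows that $\int_{D,\,y\le1}\omega p$ is finite.

The $n$th coefficient of $H$ is $O(|\varepsilon_n|)$ times that of $F$. By (12), the terms with $\alpha_n\le y^{-1/4}$ contribute $O(y^{-1/2})$ to $M_H(y)$. Using (15), we get

$$y^2M_H(y)\ll L(y)^{-4}y^2M_F(y)+y^{3/2}\ll L(y)^{-4}Z(y). \tag{16}$$

**Step 4: conclusion.** Let $s$ be small, and write $L=L(s)$ and $Z=Z(s)$. For $2^i\le j<2^{i+1}$, the sets $S(D_s+j)$ are disjoint. They lie in $|x|\le1$, at heights at most $s$ and comparable to $4^{-i}s$. By (4) and (16), the integral of $|H|^2$ over their union is $\ll4^iL^{-4}Z/s$. The integral of $|H|^2$ over each $D_s+j$ is $\ll L^{-4}Z/s$. Hence

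$$\sum_{j\le K}j^{-2}\int_{D_s}E(\tau+j)^2\ll\log(2K)\,L^{-4}Z/s .$$

Take $K=L^{4/3}$ in (14). By (15) and Cauchy–Schwarz,

$$-\int_{D_s}\Delta_p\le CZ\bigl(K^{-1}+L^{-2}\sqrt{K\log2K}\,\bigr)\le C'ZL^{-5/4}.$$

Now apply (11) with $Y=(0,t]$. All the integrals are finite, and the region on the left lies in $\{\tau\in D:y\le t\}\setminus R_t$. Summing the last estimate over $s=t,t/2,t/4,\dots$, we find

$$\int_{R_t}\omega p\le-\int_{D,\ y\le t}\Delta_p\ll L(t)^{-1/4}Z(t).$$

By (13), $|F(-\bar\tau)|\le|F(\tau)|+|H(\tau)|$. So (4) on $(-\frac23,\frac23)$, together with (16), gives

$$t^2M_F(t)\ll t\int_{R_t}\bigl(|F|^2+|H|^2\bigr)\ll L(t)^{-1/4}Z(t).$$

The right side increases with $t$. Taking suprema, $Z(t)\ll L(t)^{-1/4}Z(t)$, which is impossible for small $t$. Hence $F=0$. ∎

Example B shows that $d>\sqrt2$ cannot be weakened to $d\ge\sqrt2$.

The same example shows that the error in (i) cannot be relaxed to $O(1)$, even when $d=2$. By Lemma 1, for a large integer $B$, each interval $(2Bj,\,2B(j+1)]$ contains at most $B$ exponents of $f_4$ with nonzero coefficient. Keep these, and add terms with coefficient zero until each interval contains exactly $B$ exponents. The result is a crossing series different from $\Pi_h$ with $\alpha_n=2n+O(1)$.

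## 6. Characterization by Finitely Many Gaps

We now drop all assumptions on the large exponents except separation.

**Theorem 3.** *For every $\delta>1$ there are an integer $n_0$ and an $\epsilon>0$ with the following property. Let $\Pi$ be a crossing series such that*

(i) *$\alpha_{n+1}-\alpha_n\ge\delta$ for all $n$;*

(ii) *$|\alpha_{n+1}-\alpha_n-2|\le\epsilon$ for $n<n_0$.*

*Then $\Pi$ is Cardy's function. For $\delta=1$, no such $n_0$ and $\epsilon$ exist.*

The proof compares $f$ with $\eta^4$. Taken together, the $\alpha_n$ and the numbers $2n+\frac13$ may have density $1$ or more, which is too large for the method of Lemma 2. Lacunarity removes this difficulty.

**Lemma 4.** *Given $\delta>1$, there are a compact set $\mathcal K\subset\mathbb H$ and a constant $C$ with the following property. Let $g$ be a linear combination of $\eta^4$ and a series $\sum c_ne^{\pi i\alpha_n\tau}$ convergent in $\mathbb H$, with $\alpha_0>0$ and all gaps at least $\delta$. If $g|S=-g$, then*

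$$G(y):=\sup_{\operatorname{Im}\tau\ge y}\frac{|g(\tau)|}{|\tau+i|^2}\le e^{CL(y)^2}\max_{\mathcal K}|g|\qquad(0<y\le1).$$

*Proof.* All constants here depend only on $\delta$. Fix $1/\delta<x_0<\theta<1$, and put $s(y)=\max_{|x|\le x_0}|g(x+iy)|$.

By Lemma 1, the indices of the nonzero coefficients of $\eta^4$ lie in a set $\Omega$ of residue classes modulo some $Q$, where $2x_0-|\Omega|/Q>2/\delta$. Let $V$ denote translation by $1/Q$, and put

$$\tilde g=\prod_{n\in\Omega}\bigl(V-e^{\pi i(2n+1/3)/Q}\bigr)\,g. \tag{17}$$

This operator annihilates $\eta^4$, so $\tilde g$ is a series with exponents $\alpha_n$. We have $\tilde g(x+iy)\ll s(y)$ for $-x_0\le x\le x_0-|\Omega|/Q$, an interval longer than $2/\delta$. By (4), $\tilde g$ has $L^2$ norm $O(s(y))$ on every horizontal unit interval at height $y$.

Consider the functions $x\mapsto g(x+j/Q+iy)$, $j\in\mathbb Z$, as a sequence in $L^2(-x_0,-x_0+1/Q)$. Equation (17) is a linear recurrence for this sequence, with simple characteristic roots of modulus $1$. Its initial values and inhomogeneous terms are $O(s(y))$. So the $j$th term is $O((1+|j|)s(y))$.

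It follows that $g(\tau)/(\tau+i)^2$ has $L^2$ norm $O(s(y))$ on the whole line $\operatorname{Im}\tau=y$. Since $g$ is bounded above this line, Cauchy's formula on the half-plane applies. With Cauchy–Schwarz it gives

$$G(y/\theta)\ll y^{-1/2}s(y). \tag{18}$$

Let $y_0=(\theta^2-x_0^2)^{1/2}$. If $|x|\le x_0$ and $y\le y_0$, then $y\le|\tau|\le\theta$. So $g|S=-g$ implies $s(y)\le4y^{-4}G(y/\theta^2)$. Therefore

$$G(y/\theta)\ll y^{-5}G(y/\theta^2)\qquad(y\le y_0).$$

Iterating this $O(L(y))$ times gives $G(y)\le e^{CL(y)^2}G(y_0/\theta)$. One more use of (18) proves the lemma, with $\mathcal K=[-x_0,x_0]+iy_0$. ∎

*Proof of Theorem 3.* Suppose that for every $j$ there is a counterexample $\Pi_j$ with $n_0=j$ and $\epsilon=1/j$. Let $\alpha_n^{(j)}$ be its exponents. The associated function $f_j$ is not a multiple of $\eta^4$. So some linear combination $g_j$ of the two satisfies

$$g_j(i)=0,\qquad\max_{\mathcal K}|g_j|=1 .$$

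By Lemma 4 and Montel's theorem, a subsequence converges locally uniformly to some $g\ne0$. The limit satisfies $g(i)=0$, $g|S=-g$, and the bound of Lemma 4.

Use the notation of Section 3 with $h=1$ and $\zeta=e^{\pi i/3}$, so that $\eta^4[S]=\eta^4[T]=\eta^4$. Then $F_j=g_j[T]-g_j$ is a series with exponents $\alpha_n^{(j)}$, and it converges to $F=g[T]-g$. By (4), $M_{F_j}(y)$ is bounded in $j$ for each $y>0$.

Pass to a further subsequence with $\zeta^{-1}e^{\pi i\alpha_0^{(j)}}\to\beta$. By (ii), $\zeta^{-1}e^{\pi i\alpha_n^{(j)}}\to\beta$ for every fixed $n$. The terms with $n\ge n_1$ contribute at most $e^{-\pi\delta n_1y}M_{F_j}(y/2)$ to $M_{F_j}(y)$, which is uniformly small for large $n_1$. By (5), it follows that $F_j[T]-\beta F_j\to0$. Together with (7), and writing $\tilde F=F[S]$, this gives

$$F[T]=\beta F,\qquad\tilde F[T]=-F-\beta^{-1}\tilde F .$$

Thus $(F,\tilde F)$ is a vector-valued modular form. (Closing up the system by means of a second difference in $T$ is an idea used in [CKMRV].) We apply the standard Wronskian argument. The function $W=F\tilde F'-F'\tilde F$ satisfies

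$$W|_6S=-W,\qquad W(\tau+1)=-\zeta^2W(\tau)=e^{2\pi i\cdot5/6}\,W(\tau).$$

By the bound on $g$ and Cauchy's estimates, $|W|\le e^{O(\log^2y)}$ as $y\to\infty$ with $|x|\le1$. If $W\ne0$, its order at infinity is therefore at least $\frac56>\frac6{12}$, contradicting (3). So $W=0$.

If $F\ne0$, it follows that $\tilde F=\pm F$. Then $F$ is a multiple of $\eta^4$ by (3), and (7) reads $3F=0$. Hence $F=0$. Applying (3) once more, $g$ is a multiple of $\eta^4$. This contradicts $g\ne0$ and $g(i)=0$.

It remains to treat $\delta=1$. Let $\lambda=\lambda(ir)$ be the modular lambda function. It omits the values $0$ and $1$ in $\mathbb H$, has a simple zero in $e^{\pi i\tau}$ at infinity, and satisfies $\lambda(i/r)=1-\lambda(ir)$. Hence, for every real $c$,

$$\Pi_h(r)+c\,(1-2\lambda)\bigl(\lambda(1-\lambda)\bigr)^{2n_0+1/3}$$

is a crossing series. Its first $n_0$ gaps equal $2$ and its remaining gaps equal $1$. ∎

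## 7. Discussion

**a.** In Theorems 2 and 3, the behavior under $\tau\mapsto\tau+1$ is a conclusion, as is the dimension $1/3$. If the $\alpha_n$ are read as the energy levels of a strip, then duality turns approximate equal spacing, at either end of the spectrum, into exact equal spacing of all levels that contribute. We have not verified these spectral hypotheses independently for any lattice model, so no new case of conformal invariance is claimed.

**b.** Theorem 2 holds with error $O(1/\log^2n)$ and fails with error $O(1)$. We do not know whether $o(1)$ suffices. Our proof needs the errors to be summable over dyadic scales. The constants $n_0$ and $\epsilon$ in Theorem 3 come from compactness and are not explicit.

**c.** We conjecture that the single condition $\alpha_{n+1}-\alpha_n\ge2$ for all $n$ characterizes $\Pi_h$ among crossing series. We have not proved this. Theorem 2 proves it when $\sum_{n\ge2}(\alpha_{n+1}-\alpha_n-2)\log^2n$ converges. Theorem 3 proves it when $\alpha_{n_0}-\alpha_0\le2n_0+\epsilon$, for certain absolute constants $n_0$ and $\epsilon>0$.
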